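\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\ng{\widetilde{\mathsf{g}}}
\def\g{\mathsf{g}}
\def\K{K_n^3}

\begin{document}

\title[The genus of complete 3-uniform hypergraphs by gluing spheres]{The genus of complete 3-uniform hypergraphs\\ by gluing spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, Jing and Mohar found the orientable and the non-orientable genus of the complete $3$-uniform hypergraph $\K$ for every even $n$. We give a short proof of their theorem. The triples are split into the faces of tetrahedra and octahedra, and these spheres are glued together along matchings. Reversing one identification gives the non-orientable case. We also show that the number of non-isomorphic minimum genus embeddings of either kind is $2^{\frac14 n^3\log n+O(n^3)}$.
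\end{abstract}

\maketitle

\section{Introduction}

The \emph{genus} $\g(G)$ of a graph $G$ is the least $h$ for which $G$ can be drawn without crossings in $\mathbb{S}_h$, the sphere with $h$ handles. The \emph{non-orientable genus} $\ng(G)$ is defined in the same way from $\mathbb{N}_c$, the sphere with $c$ crosscaps. Surfaces are compact and connected, and have no boundary unless we say so. The \emph{Euler genus} of a surface $S$ is $2-\chi(S)$, which equals $2h$ for $\mathbb{S}_h$ and $c$ for $\mathbb{N}_c$. Our general reference is \cite{MT}.

The genus of complete graphs was determined by Ringel and Youngs \cite{RY} in their solution of Heawood's map-colouring problem. The same question can be asked for a hypergraph $H$ through its \emph{Levi graph} $L_H$, the bipartite incidence graph between the vertices and the hyperedges of $H$. The embeddings and the genera of $H$ are, by definition, those of $L_H$. For the hypergraph $\K$ formed by all triples of an $n$-element set, the answer is as follows.

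\begin{theorem}[Jing and Mohar \cite{JM}]\label{thm:main}
For every even $n\geq4$,
\[
\g(\K)=\frac{(n-2)(n+3)(n-4)}{24},
\]
and for every even $n\geq6$,
\[
\ng(\K)=\frac{(n-2)(n+3)(n-4)}{12}.
\]
\end{theorem}

The lower bounds come from Euler's formula, so the difficulty lies in constructing the embeddings. The proof in \cite{JM}, which is the only earlier one we know, encodes an embedding by $n$ pairwise compatible Eulerian circuits. It extends such a family from $n$ to $n+2$ with the help of explicit tables of transitions, and it uses a separately exhibited family for $n=6$ to start the non-orientable case.

In this paper we prove Theorem~\ref{thm:main} by repeating a single gluing operation. The only embeddings we start from are the tetrahedron and the octahedron, and one construction gives both formulas.

Two ingredients appear in work of Hammack and Kainen \cite{HK} on Eulerian $2$-complexes. They describe the partition of the triples into tetrahedra and octahedra that we use, and they splice two surfaces by slitting each along one path. Their splice is a connected sum, so it turns these pieces into one large sphere on which the vertices of $\K$ are repeated. This does not embed the Levi graph. Our observation is that one can slit along a whole matching that covers the common vertices of the two surfaces, and that in a suitable order of the pieces such a matching is always available. Then no vertex is repeated, and this forces the genus to be minimum. Joining surfaces through several holes at once is itself a classical device; see, for example, White \cite{W}.

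Jing and Mohar also showed that the number of minimum genus embeddings lies between $2^{(\frac14-o(1))n^2\log n}$ and $2^{(\frac14+o(1))n^3\log n}$, with logarithms to base $2$, and suggested that the upper estimate may be close to the truth. Regluing our surface confirms this.

\begin{theorem}\label{thm:count}
For even $n$, the number of non-isomorphic minimum genus embeddings of $\K$ is $2^{\frac14n^3\log n+O(n^3)}$, in the orientable as well as in the non-orientable case.
\end{theorem}

We also recover their result on the hypergraph $m\K$, in which every triple is taken $m$ times.

\begin{theorem}[Jing and Mohar \cite{JM}]\label{thm:multi}
For every $m\geq2$ and every even $n\geq4$,
\[
2\g(m\K)=\ng(m\K)=\frac{(n-2)(mn(n-1)-12)}{12}.
\]
\end{theorem}

Section 2 contains the Euler bound and the gluing lemma, and Section 3 completes the proof of Theorem~\ref{thm:main}. Sections 4 and 5, which are not needed for that proof, treat Theorems~\ref{thm:count} and~\ref{thm:multi}.

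\section{Embeddings from triangulations}

A \emph{triangulation} is a graph embedded in a surface so that every face is a disk bounded by a cycle of length $3$. Parallel edges are allowed. Two vertices are adjacent exactly when they lie on a common face. A triangulation \emph{realizes} a $3$-uniform hypergraph $H$ if its vertex set is $V(H)$ and the vertex sets of its faces, counted with multiplicity, are the hyperedges of $H$.

\begin{lemma}\label{lem:euler}
Suppose that a triangulation of a surface $S$ realizes a hypergraph $H$ with $n$ vertices and $e$ hyperedges. Then $S$ has Euler genus $\frac12e-n+2$. The graph $L_H$ embeds in $S$, and in no surface of smaller Euler genus.
\end{lemma}

\begin{proof}
The triangulation has $n$ vertices, $\frac32e$ edges and $e$ faces, so $\chi(S)=n-\frac12e$. Place a new vertex in each face, join it to the three corners, and erase the old edges. This embeds $L_H$ in $S$, with one quadrilateral face for each erased edge.

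Now take any embedding of $L_H$ in a surface $S'$, with $f$ faces. The graph is connected, simple and bipartite, with $n+e$ vertices and $3e$ edges. Every face therefore has length at least $4$, so $4f\leq 6e$, and Euler's formula gives
\begin{equation}\label{eq:euler}
\chi(S')\leq (n+e)-3e+f\leq n-\tfrac12e.
\end{equation}
Thus $\chi(S')\leq\chi(S)$.
\end{proof}

The next lemma is the only operation used in the construction.

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be orientable triangulations. Suppose that $V(A)\cap V(B)$ is partitioned into $t\geq1$ pairs $u_1v_1,\dots,u_tv_t$, each of which is adjacent both in $A$ and in $B$. Then there is an orientable triangulation with vertex set $V(A)\cup V(B)$ whose faces are those of $A$ together with those of $B$. If $t\geq2$, there is also a non-orientable one.
\end{lemma}

\begin{proof}
Take disjoint copies of the two surfaces and orient them. In each of them, and for each $i$, slit open one edge $u_iv_i$; that is, double the edge and remove the interior of the resulting digon. The slit edges have no common ends, so each surface stays connected and acquires $t$ disjoint boundary circles. The $i$th circle consists of two edges from $u_i$ to $v_i$.

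For each $i$, identify the $i$th circle of $A$ with the $i$th circle of $B$, sending $u_i$ to $u_i$ and $v_i$ to $v_i$. The result is a connected surface without boundary. Its faces are those of $A$ and $B$, and the two copies of every common vertex have become one point. So it is a triangulation with the required vertices and faces.

For each $i$ there are two ways to match the two edges of one circle with those of the other. They differ by a reflection of the circle, so exactly one of them lets the orientations of $A$ and $B$ agree across it. Making this choice for every $i$ gives an orientable surface. If $t\geq2$, make this choice for $i=1$ and the other choice for $i=2$. Whichever way the two connected pieces are then oriented, they disagree across the first or the second circle, and so the surface is non-orientable.
\end{proof}

We call this operation \emph{attaching $B$ to $A$ along $u_1v_1,\dots,u_tv_t$}, and we use the orientable version unless stated otherwise. Since no face is lost, adjacent vertices stay adjacent.

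\begin{example}
Start with the tetrahedron $1234$. Attaching the tetrahedron $1256$ along $12$ gives a sphere, and attaching $3456$ along $34,56$ then gives a torus. The eight missing triples are the faces of the octahedron with antipodal pairs $12$, $34$, $56$. Attaching it along $14,36,52$ realizes $K_6^3$ in $\mathbb{S}_3$, or in $\mathbb{N}_6$ if this last step is done non-orientably.
\end{example}

\section{The construction for even order}

\begin{theorem}\label{thm:realize}
For every even $n\geq4$, some orientable triangulation realizes $\K$. For every even $n\geq6$, so does some non-orientable triangulation.
\end{theorem}

\begin{proof}
Write $n=2k$ and split the vertices into pairs $P_i=\{x_i,y_i\}$, $1\leq i\leq k$. For $i<j$, let $T_{ij}$ be the boundary of the tetrahedron on $P_i\cup P_j$. For $i<j<l$, let $O_{ijl}$ be the boundary of the octahedron with antipodal pairs $P_i,P_j,P_l$; its faces are the eight triples with one vertex in each of these pairs. Every triple meets either two or three of the pairs, so it is a face of exactly one of these spheres.

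Start with $T_{12}$ and attach the other spheres one at a time by Lemma~\ref{lem:glue}.
\begin{enumerate}
\item Attach $T_{13},\dots,T_{1k}$, each along $x_1y_1$. Now all $n$ vertices are present, and $x_i$ is adjacent to $y_i$ for every $i$.
\item Attach each remaining $T_{ij}$ along $x_iy_i,\ x_jy_j$. Now every two vertices are adjacent, since they lie in a common tetrahedron.
\item Attach each $O_{ijl}$ along $x_iy_j,\ x_jy_l,\ x_ly_i$.
\end{enumerate}
At every step the listed pairs partition the common vertices and are adjacent in both triangulations, as the lemma requires. The result is an orientable triangulation realizing $\K$. If $n\geq6$, there is at least one octahedron, and the last one may be attached non-orientably instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:euler}, the Levi graph of $\K$ embeds in the surfaces of Theorem~\ref{thm:realize}. Their Euler genus is the least possible, and it equals
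\[
\frac12\binom n3-n+2=\frac{(n-2)(n+3)(n-4)}{12}.
\]
This number is therefore $2\g(\K)$ for even $n\geq4$, and $\ng(\K)$ for even $n\geq6$.
\end{proof}

\section{Number of minimum genus embeddings}

As in \cite{JM}, two embeddings of a labelled graph are \emph{equivalent} if a homeomorphism of the surface takes one to the other, and \emph{isomorphic} if they become equivalent after applying an automorphism of the graph.

In a triangulation, the faces containing two given vertices $u,v$ are matched in pairs by the edges joining $u$ and $v$. We call this matching the \emph{pairing at $uv$}. The next lemma changes one pairing and keeps all the others. Its counting step is a form of the classical fact, attributed to Gleason, that an even permutation of $r$ points is a product of two $r$-cycles; see Stanley \cite{S} for the exact number of factorizations.

\begin{lemma}\label{lem:reglue}
Suppose that $u$ and $v$ are joined by exactly $r\geq2$ edges in an orientable triangulation. Then at least $(r-2)!$ different pairings at $uv$, with all other pairings unchanged, give an orientable triangulation with the same vertices and faces.
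\end{lemma}

\begin{proof}
Orient the surface and direct the $r$ edges from $u$ to $v$. Let $a_i$ and $b_i$ be the faces to the left and to the right of the $i$th edge. These edges divide the faces around $u$ into $r$ sectors, the $i$th running from $a_i$ to $b_{\sigma(i)}$, where $\sigma$ is an $r$-cycle. The sectors around $v$ define an $r$-cycle $\tau$ in the same way.

Given a permutation $\pi$ of $\{1,\dots,r\}$, take the triangles apart and glue them again, now joining $b_i$ to $a_{\pi(i)}$ along $uv$ and all other sides as before. This respects the orientation and does not affect the vertices other than $u$ and $v$. The $i$th sector is now followed by sector $\pi\sigma(i)$ at $u$, and by sector $\pi\tau(i)$ at $v$. If $\pi\sigma$ and $\pi\tau$ are both $r$-cycles, then $u$ and $v$ remain single vertices. The graph is then unchanged, and hence connected, so we have a triangulation of the required kind.

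To find such permutations, choose $\pi(1),\pi(2),\dots$ in turn. Setting $\pi(i)=j$ adds the arc $\sigma^{-1}(i)\to j$ to the digraph of $\pi\sigma$ and the arc $\tau^{-1}(i)\to j$ to that of $\pi\tau$. While such a digraph has no cycle, it is a disjoint union of paths, and exactly one unused value of $j$ would close a cycle. Thus for $i\leq r-2$, at least $r-i-1$ of the $r-i+1$ unused values close no cycle in either digraph. This gives at least $(r-2)!$ choices in all. Finally, choose $\pi(r-1)$ so as to close no cycle in the first digraph; then $\pi(r)$ is forced. Now $\pi\sigma$ has one cycle and $\pi\tau$ has at most two. These permutations have the same sign, so $\pi\tau$ also has one cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $n=2k\geq8$, and stop the construction of Theorem~\ref{thm:realize} just before the last octahedron. Every two vertices lie on at least $n-4$ common faces, so they are joined by at least $k-2$ edges. Applying Lemma~\ref{lem:reglue} to the $\binom n2$ pairs of vertices one after another, we obtain at least
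\[
\big((k-4)!\big)^{\binom n2}=2^{\frac14n^3\log n+O(n^3)}
\]
orientable triangulations, any two of which differ in some pairing.

Attach the last octahedron to each of them, orientably or non-orientably as desired. The results still differ, because the old pairings can be recovered: at each of the three slits, the two faces now matched to the octahedron were matched to each other. In the embedding given by Lemma~\ref{lem:euler}, the $4$-cycle $u,a,v,b$ bounds a face exactly when the triples $a$ and $b$ are matched at $uv$. Hence these minimum genus embeddings are pairwise inequivalent. The Levi graph has $n!$ automorphisms, so passing to isomorphism classes loses a factor of at most $n!$. This proves the lower bound.

The upper bound is \cite[Lemma 4.1]{JM}; we include the argument. A minimum genus embedding attains equality throughout (\ref{eq:euler}), so all its faces are disks bounded by $4$-cycles. A triple $a$ has degree $3$ in the Levi graph, so each path $u,a,v$ lies on exactly one face. For every pair $uv$, the faces thus define a perfect matching of the $n-2$ triples containing it. These matchings determine the faces, and hence the embedding up to equivalence. So there are at most $((n-3)!!)^{\binom n2}=2^{\frac14n^3\log n+O(n^3)}$ embeddings.
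\end{proof}

\section{Hypergraphs with repeated triples}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $m$ copies of the orientable triangulation from Theorem~\ref{thm:realize} and attach them one after another along $x_1y_1,\dots,x_ky_k$. The result realizes $m\K$. Since $m\geq2$ and $k\geq2$, the last copy may be attached either orientably or non-orientably. By Lemma~\ref{lem:euler},
\[
2\g(m\K)=\ng(m\K)=\frac m2\binom n3-n+2=\frac{(n-2)(mn(n-1)-12)}{12}.\qedhere
\]
\end{proof}

\end{document}
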